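\documentclass[10pt,reqno]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=.9in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}\newtheorem{rema}{Remark}[section]
\newtheorem{assum}[rema]{Assumption}
\theoremstyle{plain}\newtheorem{propo}[rema]{Proposition}
\newtheorem{theo}[rema]{Theorem}
\newtheorem{lemma}[rema]{Lemma}
\newtheorem{corol}[rema]{Corollary}

\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tens}{\boxtimes}
\newcommand{\vac}{\mathbf{1}}
\DeclareMathOperator{\rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\wt}{wt}

\title{A direct proof of the tensor equivalence for compact orbifold vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

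\begin{document}

\maketitle

\begin{abstract}
\noindent Let a compact group $G$ act on a simple abelian intertwining algebra $V$. McRae proved that if the irreducible $V^G$-modules occurring in $V$ belong to a vertex tensor category, then they generate a braided tensor subcategory equivalent to a cocycle twist of $\rep G$. We give a short proof starting from the Jacobi identity. The main step is a degree count which shows that every intertwining operator out of two such modules factors through the vertex operator of $V$. This step uses no tensor category, so it also shows that these modules have the fusion rules of $\rep G$ with no assumption on the representation theory of $V^G$.
\end{abstract}

\tableofcontents

\section{Introduction}

A simple vertex operator algebra $V$ with a faithful continuous action of a compact Lie group $G$ decomposes as $\bigoplus_\chi M_\chi\otimes V_\chi$, where $M_\chi$ runs over the irreducible $G$-modules. Dong, Li, and Mason \cite{DLM} showed that the multiplicity spaces $V_\chi$ are non-zero, irreducible, and inequivalent as $V^G$-modules. In other words, $\Phi(M)=(M\otimes V)^G$ defines an equivalence from $\rep G$ to the category $\cC_V$ of finite direct sums of the $V_\chi$. When the $V_\chi$ lie in a vertex tensor category $\cC$, the vertex operator of $V$ also induces maps
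\[
 J_{M,N}:\Phi(M)\tens\Phi(N)\longrightarrow\Phi(M\otimes N).
\]
The functor and these maps are due to Kirillov \cite{Ki}, who proved that $J$ is an isomorphism when $G$ is finite and $\cC$ is rigid and semisimple. For abelian $G$, rigidity was dispensed with in \cite{Miy,CarM,CKLR}. The main theorem of McRae's paper \cite[Corollary 4.8]{McR} is that $\Phi$ is a braided tensor equivalence onto $\cC_V$ for all $G$ and $\cC$. It allows $V$ to be an abelian intertwining algebra, in which case $\rep G$ is twisted by an abelian $3$-cocycle.

Here we reprove this theorem in its full generality (Theorem \ref{main}). In \cite{McR}, Schur--Weyl duality is first extended to abelian intertwining algebras by density arguments, and $J$ is shown to be surjective using a lemma of Dong and Mason \cite{DM}. Then $\Phi$ is made into a lax vertex tensor functor, and hence a lax braided one. Injectivity of $J$ is finally obtained from a long calculation with fourfold tensor products, which uses right exactness and the triangle and pentagon axioms in $\cC$. We know of no other proof in this generality.

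We show instead that $\Phi(M\otimes N)$ has the universal property of a tensor product (Theorem \ref{universal}). The category $\cC$ plays no part in this, and it enters only at the end, through the formulas defining its structure isomorphisms. Schur--Weyl duality and the surjectivity of $J$ both come from one short averaging lemma. No result of \cite{McR}, \cite{DLM}, or \cite{DM} is assumed.

The argument also gives more than the theorem. The fusion rules of the $V_\chi$ always equal those of $G$, so that $\cC_V$ is always a vertex tensor category (Corollary \ref{fusion}). Previously the fusion rules of $G$ were known to be a lower bound \cite{Ta,McR}, and equality, or the existence of $\cC$, has been carried as a hypothesis; see for example \cite[Theorem 2.1]{Xu}. One point in the statement of the theorem needs attention. For an abelian intertwining algebra $V=\bigoplus_\alpha V^\alpha$, the functor $\Phi$ can be full only if the $V^\alpha$ are inequivalent $V^0$-modules. This condition is vacuous for vertex operator algebras and is implicit in \cite{McR}; we make it explicit (see Remark \ref{degenerate}).

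Our method imitates a calculation from the Galois theory of commutative rings \cite{CHR}. Suppose for a moment that $V$ is a commutative algebra, and view elements of $\Phi(M)$ and $\Phi(M^*)$ as columns and rows with entries in $V$. Suppose that $\sum_j u_jv_j$ is the identity matrix, where $u_j\in\Phi(M)$ and $v_j\in\Phi(M^*)$. For $a\in\Phi(M)$ the elements $v_ja$ lie in $V^G$, so in $\Phi(M)\otimes_{V^G}\Phi(N)$ we have
\begin{equation}\label{model}
 a\otimes b=\sum_j u_j(v_ja)\otimes b=\sum_j u_j\otimes v_j(ab).
\end{equation}
Thus $a\otimes b$ is a linear function of $ab$. The insertion of a dual pair also underlies \cite{Miy,CarM,CKLR,McR}, where it is justified by associativity of intertwining operators. Our observation is that this associativity is unnecessary. In a vertex algebra $v_ja$ becomes an infinite series with coefficients in $V^G$. The Jacobi identity moves each coefficient across an intertwining operator, and once denominators are cleared, the resulting series is a polynomial for reasons of degree. Related devices, namely degree bounds for regularized products and auxiliary pairs of fields whose product begins with the vacuum, appear in Riesen's work on $C_2$-cofiniteness of finite orbifolds \cite{Ri}.

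Section \ref{sec:prelim} fixes definitions. Section \ref{sec:functor} treats the functor $\Phi$ and Schur--Weyl duality. Section \ref{sec:main} proves the universal property and the tensor equivalence, and ends with the application to fusion rules.

\section{Preliminaries}\label{sec:prelim}

Binomials are always expanded in non-negative integral powers of their second term.

\subsection{Abelian intertwining algebras}

Let $A$ be an abelian group with a normalized abelian $3$-cocycle $(F,\Omega)$. Define a symmetric bilinear form $(\cdot|\cdot):A\times A\to\CC/\ZZ$ by $e^{2\pi i(\alpha|\beta)}=\Omega(\alpha,\beta)\Omega(\beta,\alpha)$. Let $V=\bigoplus_{\alpha\in A}V^\alpha$ be an abelian intertwining algebra for $(F,\Omega)$, as in \cite{DL} and \cite[Section 2.3]{McR}. Thus each $V^\alpha$ is a sum of finite-dimensional $L(0)$-eigenspaces $V^\alpha_{(n)}$ with $\mathrm{Re}\,n$ bounded below, and the vacuum, creation, Virasoro, and $L(-1)$-derivative axioms hold as usual. For $v_1\in V^{\alpha_1}$ and $v_2\in V^{\alpha_2}$, every $k\in(\alpha_1|\alpha_2)$ with large enough real part satisfies
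\[
 x^kY(v_1,x)v_2\in V^{\alpha_1+\alpha_2}[[x]].
\]
We say that such a $k$ \emph{clears} $(v_1,v_2)$. For $v_3\in V^{\alpha_3}$, $k\in(\alpha_1|\alpha_2)$, and $r\in(\alpha_1|\alpha_3)$, the Jacobi identity reads
\begin{align*}
 &\frac{1}{F(\alpha_1,\alpha_2,\alpha_3)}\,x_0^{-1}\Big(\frac{x_1-x_2}{x_0}\Big)^{k}\delta\Big(\frac{x_1-x_2}{x_0}\Big)Y(v_1,x_1)Y(v_2,x_2)v_3\\
 &\qquad-\frac{\Omega(\alpha_1,\alpha_2)}{F(\alpha_2,\alpha_1,\alpha_3)}\,x_0^{-1}\Big(\frac{x_2-x_1}{e^{\pi i}x_0}\Big)^{k}\delta\Big(\frac{x_2-x_1}{-x_0}\Big)Y(v_2,x_2)Y(v_1,x_1)v_3\\
 &\qquad\qquad=x_1^{-1}\Big(\frac{x_2+x_0}{x_1}\Big)^{r}\delta\Big(\frac{x_2+x_0}{x_1}\Big)Y(Y(v_1,x_0)v_2,x_2)v_3.
\end{align*}
Below, ``graded'' means $A$-graded, and ``homogeneous'' refers to conformal weight. The algebra $V\neq0$ is \emph{simple} if it has no proper non-zero graded subspace stable under all vertex operators. Automorphisms preserve $Y$, the grading, the vacuum, and the conformal vector. The character group $\widehat A$ acts by automorphisms, with $\xi\in\widehat A$ acting on $V^\alpha$ as $\xi(\alpha)$. For a vertex operator algebra, $A=0$, $F=\Omega=1$, and all clearing exponents are integers.

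We use the Jacobi identity in the following standard form.

\begin{lemma}\label{duality}
 If $k$, $r$, $s$ clear $(v_1,v_2)$, $(v_1,v_3)$, $(v_2,v_3)$, respectively, then there is $H\in V[[x_1,x_2]]$ with
 \begin{align}
  H(x_1,x_2)&=\frac{1}{F(\alpha_1,\alpha_2,\alpha_3)}\,x_1^rx_2^s(x_1-x_2)^k\,Y(v_1,x_1)Y(v_2,x_2)v_3,\label{H1}\\
  H(x_1,x_2)&=\frac{e^{-\pi ik}\,\Omega(\alpha_1,\alpha_2)}{F(\alpha_2,\alpha_1,\alpha_3)}\,x_1^rx_2^s(x_2-x_1)^k\,Y(v_2,x_2)Y(v_1,x_1)v_3,\label{H2}\\
  H(x+y,x)&=(x+y)^rx^sy^k\,Y(Y(v_1,y)v_2,x)v_3.\label{H3}
 \end{align}
\end{lemma}
\begin{proof}
 Multiply the Jacobi identity by $x_0^kx_1^rx_2^s$. Its right side then has no residue in $x_0$, so the right sides of \eqref{H1} and \eqref{H2} agree. The first is a power series in $x_2$ and the second is a power series in $x_1$, so their common value $H$ lies in $V[[x_1,x_2]]$. By the three-term delta function identity, the left side of the Jacobi identity is now $x_1^{-1}\delta(\frac{x_2+x_0}{x_1})H(x_1,x_2)$. The residue in $x_1$ gives \eqref{H3}.
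\end{proof}

The lemma has three familiar consequences. First, let $X_1\cdot X_2$ be the span of the coefficients of all $Y(v_1,x)v_2$ with $v_1\in X_1$ and $v_2\in X_2$. The prefactors in \eqref{H1} and \eqref{H3} can be inverted, so the coefficients of the product, of $H$, and of the iterate have the same span. Hence for graded subspaces,
\begin{equation}\label{spans}
 X_1\cdot(X_2\cdot X_3)=(X_1\cdot X_2)\cdot X_3.
\end{equation}
Second, each weight component of $H$ is a polynomial. So for real $z_1>z_2>z_1-z_2>0$, using real logarithms,
\begin{equation}\label{assoc}
 Y(Y(v_1,z_1-z_2)v_2,z_2)v_3=F(\alpha_1,\alpha_2,\alpha_3)^{-1}\,Y(v_1,z_1)Y(v_2,z_2)v_3,
\end{equation}
with both sides converging in each weight. Third, take $v_3=\vac$ and $r=s=0$, use $Y(v_2,x_2)Y(v_1,x_1)\vac=e^{x_1L(-1)}Y(v_2,x_2-x_1)v_1$, and compare \eqref{H1} with \eqref{H2} at $x_2=0$. This gives
\begin{equation}\label{skew}
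 e^{xL(-1)}Y(v_2,e^{\pi i}x)v_1=\Omega(\alpha_1,\alpha_2)^{-1}\,Y(v_1,x)v_2.
\end{equation}

\subsection{Intertwining operators and tensor categories}\label{sec:tens}

Let $U$ be a vertex operator algebra. Generalized $U$-modules $W=\bigoplus_{h\in\CC}W_{[h]}$ and intertwining operators $\cY:W_1\otimes W_2\to W[\log x]\{x\}$, possibly logarithmic, are as in \cite{HLZ}. For $u\in W_1$, $b\in W_2$, and $w'\in W_{[h]}^*$, the expression $\langle w',\cY(u,x)b\rangle$ is a finite linear combination of terms $x^n(\log x)^m$. Lower truncation says that the weights occurring in $\cY(u,1)b$ are bounded below in each coset of $\ZZ$.

For $c\in U$, the Jacobi identity for $\cY$ says that the three series
\begin{equation}\label{ward}
 \langle w',Y_W(c,t)\cY(u,1)b\rangle,\qquad\langle w',\cY(u,1)Y_{W_2}(c,t)b\rangle,\qquad\langle w',\cY(Y_{W_1}(c,t-1)u,1)b\rangle
\end{equation}
are the expansions at $t=\infty$, $0$, and $1$ of one rational function $f_c\in\CC[t,t^{-1},(t-1)^{-1}]$. Indeed, by the argument of Lemma \ref{duality}, multiplication by a high power of $t-1$ turns all three into the same Laurent polynomial.

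Let $\cC$ be a vertex tensor category of grading-restricted generalized $U$-modules in the sense of \cite{HLZ}; in particular, it is a full subcategory closed under finite direct sums. We need only the definition of its braided tensor structure (see \cite[Part VIII]{HLZ} and \cite[Section 3.3]{CKM}). The module $W_1\tens W_2$ comes with an intertwining operator $\cY_\tens$, and every intertwining operator from $W_1\otimes W_2$ to an object of $\cC$ is $f\circ\cY_\tens$ for a unique homomorphism $f$. The unit, braiding, and associativity isomorphisms are the unique homomorphisms which act, weight by weight, as follows:
\begin{equation}\label{constraints}
\begin{aligned}
 l&:\ \cY_\tens(c,1)w\mapsto Y_W(c,1)w,\\
 r&:\ \cY_\tens(w,1)c\mapsto e^{L(-1)}Y_W(c,-1)w,\\
 \cR&:\ \cY_\tens(w_1,1)w_2\mapsto e^{L(-1)}\cY_\tens(w_2,e^{\pi i})w_1,\\
 \cA&:\ \cY_\tens(w_1,z_1)\cY_\tens(w_2,z_2)w_3\mapsto\cY_\tens(\cY_\tens(w_1,z_1-z_2)w_2,z_2)w_3.
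\end{aligned}
\end{equation}
Here $z_1$ and $z_2$ are as in \eqref{assoc}.

\subsection{Cocycle twists of \texorpdfstring{$\rep G$}{Rep G}}

Let $G$ be a compact group containing $\widehat A$ in its center, and let $\rep G$ be its category of finite-dimensional continuous modules. Say that $M$ has \emph{degree} $\alpha$ if each $\xi\in\widehat A$ acts on it as $\xi(\alpha)^{-1}$. Every module is a direct sum of such modules. The braided tensor category $\rep_{A,F,\Omega}G$ is obtained from $\rep G$ as follows. For $M_j$ of degree $\alpha_j$, multiply the usual map $M_1\otimes(M_2\otimes M_3)\to(M_1\otimes M_2)\otimes M_3$ by $F(\alpha_1,\alpha_2,\alpha_3)^{-1}$, and multiply the flip $M_1\otimes M_2\to M_2\otimes M_1$ by $\Omega(\alpha_1,\alpha_2)^{-1}$.

\begin{rema}
 Degrees have the opposite sign in \cite{McR}, which amounts to pulling back $(F,\Omega)$ along $\alpha\mapsto-\alpha$. The pullback has the same quadratic form $\Omega(\alpha,\alpha)$, and this form determines the cohomology class \cite{MacL}. So the two conventions are identified by the identity functor with its tensor structure rescaled by a $2$-cochain.
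\end{rema}

\section{From representations of \texorpdfstring{$G$}{G} to modules for \texorpdfstring{$V^G$}{VG}}\label{sec:functor}

The following setting is in force for the rest of the paper.

\begin{assum}\label{setting}
 $V$ is a simple abelian intertwining algebra for $(A,F,\Omega)$, and $G$ is a compact group of automorphisms of $V$ which contains $\widehat A$ and acts continuously on each $V^\alpha_{(n)}$.
\end{assum}

We do not need $G$ to be a Lie group or $A$ to be countable.

\subsection{The functor and its products}

For $M$ in $\rep G$, put $\Phi(M)=(M\otimes V)^G$. This is an exact functor to $V^G$-modules, $\Phi(\CC)=V^G$, and $\Phi(M)\subseteq M\otimes V^\alpha$ if $M$ has degree $\alpha$. The multiplicity space of an irreducible module $M_\chi$ in $V$ is $V_\chi=\Hom_G(M_\chi,V)=\Phi(M_\chi^*)$. Hence the essential image of $\Phi$ is the full subcategory $\cC_V$ of finite direct sums of the $V_\chi$.

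Extend the vertex operator by
\[
 Y(m_1\otimes v_1,x)(m_2\otimes v_2)=m_1\otimes m_2\otimes Y(v_1,x)v_2.
\]
Formulas \eqref{H1}--\eqref{skew} still hold, with the finite-dimensional tensor factors carried along. Since $G$ acts by automorphisms, $V^G\subseteq V^0$, and the cocycle is normalized, $Y$ restricts to a $V^G$-intertwining operator of type $\binom{\Phi(M\otimes N)}{\Phi(M)\ \Phi(N)}$. It is natural in $M$ and $N$.

Let $E$ denote averaging over $G$, on $V$ or on $M\otimes V$. It preserves the grading and satisfies
\begin{equation}\label{average}
 E\big(Y(v,x)a\big)=Y(Ev,x)a\qquad\text{for } v\in V,\ a\in\Phi(M).
\end{equation}

\begin{lemma}\label{descent}
 If $X$ is a graded subspace of $\Phi(M)$, then there is a $G$-submodule $L\subseteq M$ such that $V\cdot X=L\otimes V$ and $V^G\cdot X=\Phi(L)$.
\end{lemma}
\begin{proof}
 Let $\cU$ be the algebra of operators on $V$ generated by the modes of all vertex operators and the projections onto the $V^\alpha$. Then $V$ is a simple $\cU$-module. Its endomorphisms preserve the non-zero finite-dimensional space $V^0_{(0)}$, so they have eigenvectors and are scalars. Therefore every $\cU$-submodule of $M\otimes V$ has the form $L\otimes V$. By \eqref{spans}, $V\cdot X$ is such a submodule. It is $G$-stable, so $L$ is too. Now apply $E$ and use \eqref{average}.
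\end{proof}

The next proof follows \cite{DLM} in showing that the representations which occur in $V$ are closed under tensor products and duals.

\begin{propo}\label{span}
 For all $M$ and $N$ in $\rep G$, we have $V\cdot\Phi(M)=M\otimes V$ and $\Phi(M)\cdot\Phi(N)=\Phi(M\otimes N)$.
\end{propo}
\begin{proof}
 Call $M$ \emph{good} if $V\cdot\Phi(M)=M\otimes V$. Direct sums and summands of good modules are good. By Lemma \ref{descent}, an irreducible $M$ is good exactly when $\Phi(M)\neq0$.

 Let $M$ and $N$ be good, and put $X=\Phi(M)\cdot\Phi(N)$. By \eqref{spans}, $V^G\cdot X=X$ and
 \[
  V\cdot X=(M\otimes V)\cdot\Phi(N)=M\otimes N\otimes V.
 \]
 So $M\otimes N$ is good, and $X=\Phi(M\otimes N)$ by Lemma \ref{descent}. It remains to show that every module is good.

 Let $M$ be good and irreducible. Since $M\otimes\vac\subseteq V\cdot\Phi(M)$, there is $a\in\Phi(M)$ such that some coefficient of $v\mapsto(1_M\otimes E)Y(v,x)a$ is a non-zero map $V\to M\otimes V^G$. This map is $G$-equivariant. Hence $M$ occurs in $V$, that is, $M^*$ is good.

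 The matrix coefficients of good modules therefore form a unital algebra of functions on $G$ which is closed under complex conjugation. It separates points because $G$ acts faithfully on $V$. By the Stone--Weierstrass theorem it is dense in $C(G)$, so by Schur orthogonality every irreducible module is good.
\end{proof}

\subsection{Schur--Weyl duality}

Consider the following condition, which is vacuous when $A=0$:
\begin{equation}\label{D}
 \text{the non-zero $V^\alpha$ are pairwise non-isomorphic as $V^0$-modules.}\tag{D}
\end{equation}

\begin{propo}\label{SW}
 The functor $\Phi:\rep G\to\cC_V$ is an equivalence if and only if \eqref{D} holds. In that case the $V_\chi$ are non-zero, irreducible, and pairwise non-isomorphic.
\end{propo}
\begin{proof}
 If \eqref{D} fails, an isomorphism $V^\alpha\to V^\beta$ with $\alpha\neq\beta$ gives a non-zero $V^G$-homomorphism $V_\chi\to V_\psi$ with $\chi\neq\psi$. So $\Phi$ is not full.

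 Assume \eqref{D}. For $0\neq v\in V^\alpha$, simplicity and \eqref{spans} give $V\cdot v=V$, hence $V^0\cdot v=V^\alpha$. Thus the non-zero $V^\alpha$ are simple $V^0$-modules, and the $M\otimes V^\alpha$ are the isotypic components of $M\otimes V$. Let $X$ be any $V^G$-submodule of $\Phi(M)$. Then $V^0\cdot X$ is a $V^0$-submodule, because when $\alpha_1=\alpha_2=0$, Lemma \ref{duality} holds for all $v_3$ by linearity. So $V^0\cdot X$ is graded, and so is $X=E(V^0\cdot X)$. By Lemma \ref{descent}, $X=\Phi(L)$ for a $G$-submodule $L\subseteq M$. By Proposition \ref{span}, $L$ is unique.

 In particular, $\Phi$ preserves irreducibility and kills no non-zero module. The graph of a homomorphism $f:\Phi(M)\to\Phi(N)$ is $\Phi(L)$ for a unique $L\subseteq M\oplus N$. The projection $L\to M$ becomes an isomorphism under the exact functor $\Phi$, so it is an isomorphism. Thus $L$ is the graph of the unique $G$-homomorphism which $\Phi$ sends to $f$.
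\end{proof}

\begin{rema}\label{degenerate}
 Condition \eqref{D} is used tacitly in the density argument proving \cite[Theorem 3.2]{McR}. It does not follow from graded simplicity. For example, let $U$ be a simple vertex operator algebra, $A=\ZZ/2\ZZ$, $F=\Omega=1$, $V=U\otimes\CC[A]$, and $G=\widehat A$. Both multiplicity spaces are then isomorphic to $U$. By Proposition \ref{SW}, condition \eqref{D} excludes only those cases in which the asserted equivalence is false.
\end{rema}

\section{The main theorems}\label{sec:main}

\subsection{The vertex operator is a universal intertwining operator}

This subsection uses neither a tensor category nor condition \eqref{D}. Let $M$ and $N$ have degrees $\alpha$ and $\beta$. Let $W$ be a generalized $V^G$-module, and let $\cY$ be an intertwining operator of type $\binom{W}{\Phi(M)\ \Phi(N)}$. Fix $w'\in W_{[h]}^*$ and put
\[
 \lambda(u,b)=\langle w',\cY(u,1)b\rangle.
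\]
Choose dual bases $\{m_l\}$ of $M$ and $\{m_l'\}$ of $M^*$. Superscripts denote coordinates in these bases, so that $a=\sum_lm_l\otimes a^l$ for $a\in\Phi(M)$ and $v=\sum_lm_l'\otimes v^l$ for $v\in\Phi(M^*)$.

Take homogeneous $a,u\in\Phi(M)$, $v\in\Phi(M^*)$, and $b\in\Phi(N)$. Choose
\begin{equation}\label{exponents}
 k,\ r,\ s,\ \rho,\ \sigma\quad\text{clearing}\quad(a,v),\ (a,b),\ (v,b),\ (a,u),\ (v,u),
\end{equation}
respectively. Since $a$ and $v$ have opposite degrees, $r+s$, $\rho+\sigma$, and $\rho+k$ are integers. Increase $\rho$ so that $\rho+\sigma$ is even and $\rho+k\geq0$. Let $H_b\in\Phi(N)[[x_1,x_2]]$ and $H_u\in\Phi(M)[[x_1,x_2]]$ be the series of Lemma \ref{duality} for the triples $(a^l,v^l,b)$ and $(a^l,v^l,u)$, summed over $l$.

The following lemma moves the pair $a,v$ from one argument of $\lambda$ to the other. It is the analogue of the second equality in \eqref{model}.

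\begin{lemma}\label{polynomial}
 There is a polynomial $p$ in two variables such that
 \begin{align}
  p(x_1,x_2)&=(1-x_1)^\rho(1-x_2)^\sigma\,\lambda\big(u,H_b(x_1,x_2)\big),\label{at0}\\
  p(1+x_1,1+x_2)&=(1+x_1)^r(1+x_2)^s\,\lambda\big(H_u(x_1,x_2),b\big).\label{at1}
 \end{align}
\end{lemma}
\begin{proof}
 Write $y^k\sum_lY(a^l,y)v^l=\sum_{n\geq0}c_ny^n$. Each $c_n$ lies in $V^G$ and has weight $h_0+n$, where $h_0=\wt a+\wt v-k$. With $f_{c_n}$ as in \eqref{ward}, set
 \[
  P(t,y)=t^{r+s}\Big(1+\frac yt\Big)^r\,(t-1)^{\rho+\sigma}\Big(1+\frac y{t-1}\Big)^\rho\,\sum_{n\geq0}f_{c_n}(t)\,y^n\ \in\ \CC[t,t^{-1},(t-1)^{-1}][[y]].
 \]
 Expand each coefficient as a Laurent series in $x$, where $t=x$ or $t=1+x$. By \eqref{ward} and \eqref{H3}, we get the right side of \eqref{at0} or \eqref{at1}, respectively, at $(x_1,x_2)=(x+y,x)$. Both are power series. So the coefficient of each $y^n$ in $P$ has no pole at $0$ or $1$, and is a polynomial in $t$.

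 Now expand at $t=\infty$. By \eqref{ward}, the coefficient of $t^m$ in $f_{c_n}$ comes from the component of $\cY(u,1)b$ of weight $h-h_0-n-m$. By lower truncation, there is $d$ independent of $n$ such that $\deg f_{c_n}\leq d-n$. In the prefactor of $P$, each power of $y$ likewise lowers the degree in $t$ by one. So the coefficient of $y^n$ in $P$ is a polynomial of degree at most $d+r+s+\rho+\sigma-n$, and it vanishes for large $n$. Thus $P$ is a polynomial, and we take $p(t_1,t_2)=P(t_2,t_1-t_2)$.
\end{proof}

\begin{theo}\label{universal}
 Let $M$ and $N$ be in $\rep G$, and let $W$ be any generalized $V^G$-module. Every intertwining operator $\cY$ of type $\binom{W}{\Phi(M)\ \Phi(N)}$ equals $f\circ Y$ for a unique $V^G$-homomorphism $f:\Phi(M\otimes N)\to W$.
\end{theo}
\begin{proof}
 Uniqueness follows from Proposition \ref{span}. For existence we may assume that $M$ and $N$ have degrees $\alpha$ and $\beta$, and we keep the notation above.

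 \medskip
 \noindent\emph{Step 1: the identity matrix.} By Proposition \ref{span}, the vector $\sum_lm_l'\otimes m_l\otimes\vac\in\Phi(M^*\otimes M)$ is the constant term of a Laurent series
 \[
  \sum_jx^{n_j}Y(v_j,x)u_j,
 \]
 where the sum is finite, $v_j\in\Phi(M^*)$ and $u_j\in\Phi(M)$ are homogeneous, and $n_j\in(-\alpha|\alpha)$. By the $L(-1)$-derivative property, series of this form are closed under $x\frac{d}{dx}$. The operator $1+\frac xn\frac d{dx}$ removes the $x^{-n}$ term and preserves the constant term. After applying finitely many of these operators, we have
 \begin{equation}\label{identity}
  \sum_jx^{n_j}Y(v_j^l,x)u_j\ \in\ m_l\otimes\vac+x\,(M\otimes V)[[x]]\qquad\text{for all }l.
 \end{equation}
 Imitating the right side of \eqref{model}, define for $w=\sum_lm_l\otimes w^l\in\Phi(M\otimes N)$ the series
 \[
  \Lambda(w,x)=\sum_je^{-\pi in_j}(1-x)^{n_j}\,\lambda\Big(u_j,\sum_lY(v_j^l,x)w^l\Big).
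 \]
 It is linear in $w$. We will recover $\langle w',\cY(a,x)b\rangle$ by applying $\Lambda$ to $Y(a,x)b$.

 Fix homogeneous $a$ and $b$, and choose exponents \eqref{exponents} which work for all pairs $(u,v)=(u_j,v_j)$. Let $p_j$ be the polynomials given by Lemma \ref{polynomial}. Each $n_j-\sigma$ is an integer, so we may put
 \[
  q(t_1,t_2)=\sum_j(t_2-1)^{n_j-\sigma}p_j(t_1,t_2)\ \in\ \CC[t_1,t_2,(t_2-1)^{-1}].
 \]

 \medskip
 \noindent\emph{Step 2: expansion at $(1,1)$.} By \eqref{at1} and \eqref{H1},
 \[
  q(1+x_1,1+x_2)=\frac{(1+x_1)^r(1+x_2)^sx_1^\rho(x_1-x_2)^k}{F(\alpha,-\alpha,\alpha)}\,\lambda\Big(\sum_lY(a^l,x_1)\sum_jx_2^{n_j}Y(v_j^l,x_2)u_j,\ b\Big).
 \]
 By \eqref{identity}, no negative power of $x_2$ occurs, so $q$ is a polynomial. At $x_2=0$, the last factor becomes $\lambda(e^{x_1L(-1)}a,b)$. This is the Taylor series of $\langle w',\cY(a,t)b\rangle$ in $x_1=t-1$. Hence
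 \begin{equation}\label{edge}
  q(t,1)=F(\alpha,-\alpha,\alpha)^{-1}\,t^r(t-1)^{\rho+k}\,\langle w',\cY(a,t)b\rangle
 \end{equation}
 near $t=1$. Both sides are finite combinations of the linearly independent functions $t^n(\log t)^m$, so \eqref{edge} also holds with $t$ a formal variable.

 \medskip
 \noindent\emph{Step 3: expansion at $(0,0)$.} By \eqref{at0}, \eqref{H2}, and $(-1)^{n_j-\sigma}=e^{\pi i\sigma}e^{-\pi in_j}$,
 \[
  x_1^{-r}x_2^{-s}(1-x_1)^{-\rho}(x_2-x_1)^{-k}\,q(x_1,x_2)=\frac{e^{\pi i(\sigma-k)}\,\Omega(\alpha,-\alpha)}{F(-\alpha,\alpha,\beta)}\,\Lambda\big(Y(a,x_1)b,\,x_2\big).
 \]
 We have divided by the prefactors, which is allowed because all the series are lower truncated in $x_1$. On the left, the coefficient of each power of $x_1$ is a finite sum of powers of $x_2$. The coefficients of the series $Y(a,x_1)b$ span $\Phi(M\otimes N)$, so $\Lambda(w,x)$ is a finite sum for every $w$. Thus $w\mapsto\Lambda(w,1)$ is a well-defined linear functional on $\Phi(M\otimes N)$, and its definition does not involve $a$ or $b$.

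 Set $x_2=1$ and substitute \eqref{edge}. Since $\rho+\sigma$ is even, $(-1)^{\rho+k}=e^{\pi i(\sigma-k)}$. All the exponents cancel, leaving
 \begin{equation}\label{formula}
  \langle w',\cY(a,x)b\rangle=\frac{F(\alpha,-\alpha,\alpha)\,\Omega(\alpha,-\alpha)}{F(-\alpha,\alpha,\beta)}\,\Lambda\big(Y(a,x)b,\,1\big)
 \end{equation}
 for all $a\in\Phi(M)$ and $b\in\Phi(N)$.

 \medskip
 Since $w'$ was arbitrary, \eqref{formula} shows that $\cY$ has no logarithms, and that every linear relation among coefficients of the $Y(a,x)b$ also holds among the corresponding coefficients of the $\cY(a,x)b$. So $f(Y(a,x)b)=\cY(a,x)b$ defines a linear map $f:\Phi(M\otimes N)\to W$. It commutes with the modes $c_{(n)}$ of each $c\in V^G$, because the commutator formula
 \[
  c_{(n)}\cY(a,x)b=\cY(a,x)c_{(n)}b+\sum_{m\geq0}\binom nmx^{n-m}\,\cY(c_{(m)}a,x)b
 \]
 holds for both $\cY$ and $Y$.
\end{proof}

\subsection{The braided tensor equivalence}

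We now deduce McRae's theorem. The compatibility check below is that of \cite[Theorem 4.5]{McR}, shortened by the fact that $J$ is already known to be invertible.

\begin{theo}\label{main}
 Under Assumption \ref{setting}, let $\cC$ be a vertex tensor category of grading-restricted generalized $V^G$-modules containing every $V_\chi$. Define $J_{M,N}:\Phi(M)\tens\Phi(N)\to\Phi(M\otimes N)$ by $J_{M,N}\circ\cY_\tens=Y$. Then:
 \begin{enumerate}
  \item $J$ is a natural isomorphism. Together with the identification $V^G=\Phi(\CC)$, it makes $\Phi:\rep_{A,F,\Omega}G\to\cC$ a braided tensor functor.
  \item This functor is a braided tensor equivalence onto $\cC_V$ whenever the necessary condition \eqref{D} holds, and in particular whenever $V$ is a vertex operator algebra.
 \end{enumerate}
\end{theo}
\begin{proof}
 The map $J$ is natural because $Y$ is. By Theorem \ref{universal}, the pairs $(\Phi(M\otimes N),Y)$ and $(\Phi(M)\tens\Phi(N),\cY_\tens)$ have the same universal property in $\cC$. So $J_{M,N}$ is an isomorphism.

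 Use $J$ to identify $\Phi(M)\tens\Phi(N)$ with $\Phi(M\otimes N)$. The structure isomorphisms of $\cC$ on these objects are then characterized by \eqref{constraints} with $Y$ in place of $\cY_\tens$. Let $M_j$ have degree $\alpha_j$. The left unit isomorphism is the canonical identification, and so is the right one, by \eqref{skew} with $\alpha_2=0$. By \eqref{skew}, $\cR$ is $\Omega(\alpha_1,\alpha_2)^{-1}$ times the flip of $M_1$ and $M_2$. By \eqref{assoc}, $\cA$ is $F(\alpha_1,\alpha_2,\alpha_3)^{-1}$ times the rebracketing of $M_1\otimes(M_2\otimes M_3)$. These are the images under $\Phi$ of the structure isomorphisms of $\rep_{A,F,\Omega}G$, which proves the first assertion. The second follows from Proposition \ref{SW}.
\end{proof}

\subsection{An application}

Since Theorem \ref{universal} does not involve $\cC$, it determines the fusion rules even when no tensor category is known in advance. The second assertion below is the only place where we use a result of \cite{McR}.

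\begin{corol}\label{fusion}
 Suppose that Assumption \ref{setting} and \eqref{D} hold. For all $M$, $N$, and $L$ in $\rep G$, the map $f\mapsto\Phi(f)\circ Y$ is an isomorphism from $\Hom_G(M\otimes N,L)$ to the space of intertwining operators of type $\binom{\Phi(L)}{\Phi(M)\ \Phi(N)}$. If moreover $G$ is a Lie group and $A$ is countable, then $\cC_V$ is itself a vertex tensor category, braided tensor equivalent to $\rep_{A,F,\Omega}G$.
\end{corol}
\begin{proof}
 The first assertion combines Theorem \ref{universal} and Proposition \ref{SW}. For $G$ a Lie group and $A$ countable, \cite[Theorem 4.1]{McR} states that $\cC_V$ is a vertex tensor category provided that all the maps $f\mapsto\Phi(f)\circ Y$ are surjective. Now apply Theorem \ref{main} with $\cC=\cC_V$.
\end{proof}

\begin{rema}
 For a finite group acting on a simple vertex operator algebra, the corollary says that Tanabe's lower bound \cite{Ta} for the fusion rules of the $V_\chi$ is always attained. Tanabe attributes the conjecture that equality holds for rational $V$ to \cite{DVVV}.
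\end{rema}

\end{document}
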